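# A short proof of the characterisation of the category of Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Tobin, extending work of Heunen and Kornell, characterised the dagger categories of real, complex and quaternionic Hilbert spaces by six axioms. We give a short, self-contained proof. It does not use Solèr's theorem, orthomodular lattices, infinite orthonormal bases or spectral theory. Instead, one universal property yields the completeness of the scalars, the completeness of the spaces, fullness and essential surjectivity. We also show that one of the six axioms is redundant.

## 1. Introduction

A *dagger category* is a category $\mathbf C$ with a contravariant involution $f\mapsto f^\dagger$ that fixes objects. All categories are locally small. A morphism $m$ is a *dagger mono* if $m^\dagger m=1$, and is *unitary* if also $mm^\dagger=1$. Consider the following axioms on a dagger category.

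- **(B)** There is a zero object, and any two objects have a dagger biproduct: a coproduct whose injections are dagger monos with $\iota_1^\dagger\iota_2=0$.
- **(E)** Every parallel pair has a dagger equalizer: an equalizer that is a dagger mono.
- **(G)** There is a simple generator $K$. That is, $K$ is nonzero, its only subobjects are $0$ and $K$, and $\mathbf C(K,-)$ is faithful.
- **(C)** The wide subcategory $\mathbf C_{\rm dm}$ of dagger monos has directed colimits.
- **(K)** Every dagger mono is a kernel.

**Theorem.** *Let $\mathbf C$ be a dagger category satisfying* (B), (E), (G) *and* (C). *Then $\mathbb D=\mathbf C(K,K)$, with the involution $\dagger$, is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$ with its standard conjugation. Each $\mathbf C(K,X)$ is a Hilbert space over $\mathbb D$ under $\langle x,y\rangle=x^\dagger y$, and*
$$U=\mathbf C(K,-)\colon\mathbf C\longrightarrow\mathbf{Hilb}_{\mathbb D}$$
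*is a dagger equivalence onto the category of Hilbert spaces and bounded linear maps. That is, $U$ preserves daggers and is full, faithful and surjective on objects up to unitary isomorphism.*

With (K) as an additional hypothesis, this is the main theorem of Lack and Tobin [9, §6].

The converse is routine. In each of the three categories of Hilbert spaces, orthogonal sums give (B), closed subspaces give (E), the one-dimensional space gives (G), and completions of directed unions give (C).

### Previous work

Heunen and Kornell [7] proved the first such characterisation, for $\mathbb R$ and $\mathbb C$, assuming a tensor product. Lack and Tobin [9] removed the tensor product and so included $\mathbb H$. Both proofs study lattices of subobjects, show that $\mathbf C(K,X)$ is orthomodular, and then invoke Solèr's theorem [11]. For fullness, [9] writes bounded operators as linear combinations of unitaries, using a theorem of Böttcher and Pietsch [1] and a quaternionic extension of it.

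Paseka and Vetterlein [10] give different axioms for the complex case alone. They use Bikchentaev's theorem that the projections generate the ring of bounded operators.

Di Meglio and Heunen [4] showed how to avoid Solèr's theorem when a tensor product makes the scalars commute. They obtain suprema from colimits and extend DeMarr's characterisation of $\mathbb R$ [2]. In [5], building on the dilation theory of [3], they prove monotone and orthogonal completeness without a tensor product or a simple generator, through a theory of $\ell^2$-limits of contractions. Those completeness results are more general than the ones needed here. A corresponding general equivalence theorem is stated there as a conjecture.

### What is new

The contribution is a short proof of the whole theorem from first principles. Axiom (C) is used once, to show that every inner product space over $\mathbb D$ maps universally into an object of $\mathbf C$ (Lemma 3). This is done before $\mathbb D$ has been identified. We then apply the lemma to suitable spaces.

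| Inner product space | Consequence |
|---|---|
| The space with Gram matrix $\min(s,t)$ | Bounded chains of scalars have suprema |
| $UX$ | Every isometry $UX\to UY$ comes from $\mathbf C$ |
| The metric completion of $UX$ | $UX$ is complete |
| $UX$ with the form $\langle x,y\rangle-\langle Tx,Ty\rangle$ | $U$ is full |
| Any Hilbert space | $U$ is essentially surjective |

Two short computations lead from suprema to $\mathbb R$, $\mathbb C$ and $\mathbb H$ without assuming commutativity. We also show that (B) and (E) imply (K). This appears to be new: (K) is a separate axiom in [7], in [9], and in the statement of the theorem in [3].

Several ideas are borrowed. The order on the scalars is that of [3]. The strategy of identifying the scalars through suprema comes from [4], and the conclusion of Lemma 4 is known from [5]. Lemma 5, with its geometric sums, adapts the commutative arguments of [2, 4]. The fullness argument is the classical dilation of a contraction [6], with a change of inner product in place of the square root.

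### Prerequisites

We use the matrix calculus for dagger biproducts [8, Chapter 2]. Hom-sets are commutative monoids, composition and the dagger are additive, and morphisms between biproducts are matrices, on which the dagger acts by conjugate transposition.

From functional analysis we use three textbook facts, all in §5:

- the metric completion of an inner product space is a Hilbert space;
- a closed subspace of a Hilbert space with zero orthogonal complement is the whole space;
- a linear map between Hilbert spaces with closed graph is bounded.

Over $\mathbb H$ these follow from the real case by considering $\operatorname{Re}\langle\cdot,\cdot\rangle$. This form has the same norm, and gives an $\mathbb H$-subspace the same orthogonal complement.

## 2. Linear structure

**Lemma 1.** *In a dagger category satisfying* (B) *and* (E), *every morphism has an additive inverse, and* (K) *holds.*

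*Proof.* Let $\iota_1,\iota_2,\iota_3\colon X\to X\oplus X\oplus X$ be the injections. Let $m$ be a dagger equalizer of $(\iota_1+\iota_2)^\dagger$ and $\iota_3^\dagger$, and put $p=mm^\dagger$. Taking daggers in the equalizer equation gives $p(\iota_1+\iota_2)=p\iota_3$. Both $\iota_1+\iota_3$ and $\iota_2+\iota_3$ equalize the pair, so they factor through $m$ and are fixed by $p$. The first row $(a\ \ b\ \ c)$ of $p$ therefore satisfies
$$a+b=c,\qquad a+c=1,\qquad b+c=0.$$
Hence $1+3b=(a+b)+c+2b=2(b+c)=0$. So every identity, and thus every morphism, has an additive inverse. Any dagger mono $n$ is now a kernel of $1-nn^\dagger$. ∎

From now on we assume the hypotheses of the Theorem.

**Lemma 2.** *$\mathbb D$ is a division ring. Every nonzero $x\colon K\to X$ factors as $x=mu$ with $u$ invertible and $m$ a dagger mono. In particular, $x^\dagger x=u^\dagger u\ne0$.*

*Proof.* The kernel of $x$ is a proper subobject of $K$, hence zero, so $x$ is monic by Lemma 1. In particular, a nonzero element of $\mathbb D$ represents a nonzero subobject of $K$, and so is invertible. Also $1\neq0$ because $K$ is nonzero.

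As $x^\dagger\neq0$ and $K$ is a generator, $x^\dagger y\ne0$ for some $y\colon K\to X$. Then $r=(y^\dagger x)^{-1}y^\dagger$ satisfies $rx=1$. So $x$ is an equalizer of $xr$ and $1_X$, and it differs from their dagger equalizer $m$ by an isomorphism $u$. ∎

Put
$$S=\{h\in\mathbb D: h^\dagger=h\},\qquad P=\{x^\dagger x: x\in\mathbf C(K,X)\text{ for some }X\}\subseteq S.$$
We have $x^\dagger x+y^\dagger y=\binom xy^\dagger\binom xy$, and by Lemma 2 this vanishes only if $x$ and $y$ both vanish. Thus $P+P\subseteq P$ and $P\cap-P=\{0\}$. Hence
$$h\le h'\iff h'-h\in P$$
defines a partial order on $S$. It is preserved by translations and by the maps $h\mapsto a^\dagger ha$ for $a\in\mathbb D$.

Since $1>0$, the ring $\mathbb D$ has characteristic zero. If $p>0$, then $p/n=n\,(n^{-1}pn^{-1})>0$ for every integer $n\geq1$, so $S$ is a partially ordered $\mathbb Q$-vector space. All integer powers of $p$ are also $>0$, since they have the form $p^k1p^k$ or $p^kpp^k$.

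An *inner product space* is a right $\mathbb D$-vector space with a $\mathbb D$-valued form, linear in the second variable, such that
$$\langle v,w\rangle^\dagger=\langle w,v\rangle,\qquad |v|^2:=\langle v,v\rangle>0\quad\text{for }v\ne0.$$
An *isometry* is a linear map that preserves the form.

Each $UX=\mathbf C(K,X)$ is an inner product space, and $Uf\colon x\mapsto fx$ is linear with adjoint $U(f^\dagger)$. Moreover, $f$ is a dagger mono if and only if $Uf$ is an isometry. For the "if" direction, $f^\dagger fx-x$ is orthogonal to every vector, hence zero, and $K$ is a generator.

## 3. The universal property

**Lemma 3.** *For every inner product space $V$ there are an object $LV$ and an isometry $\eta\colon V\to ULV$ with the following properties.*

(a) *For every isometry $T\colon V\to UX$ there is a unique dagger mono $m\colon LV\to X$ such that $Tv=m\,\eta(v)$ for all $v\in V$.*

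(b) *No nonzero vector of $ULV$ is orthogonal to $\eta(V)$.*

*Proof.* (a) First let $V$ be finite-dimensional. Gram–Schmidt, without normalisation, gives an orthogonal basis $v_1,\dots,v_n$. By the definition of $P$ and Lemma 2, there are isomorphisms $u_i\colon K\to A_i$ with $u_i^\dagger u_i=|v_i|^2$. Put
$$LV=A_1\oplus\dots\oplus A_n,\qquad \eta(v_i)=\iota_iu_i.$$
Then $\eta$ is a bijective isometry, and the morphisms $\eta(v_i)$ exhibit $LV$ as a coproduct of $n$ copies of $K$. So there is a unique morphism $m$ with $m\,\eta(v_i)=Tv_i$ for all $i$. It is a dagger mono because $Um=T\eta^{-1}$ is an isometry.

For general $V$, let $F$ range over the finite-dimensional subspaces. By the case just proved, the inclusions $F\subseteq F'$ induce dagger monos $LF\to LF'$. By uniqueness, these form a directed diagram in $\mathbf C_{\rm dm}$. Let $LV$ be its colimit. Writing $\operatorname{Isom}$ for the set of isometries, we have bijections
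$$\mathbf C_{\rm dm}(LV,X)\cong\varprojlim_F\mathbf C_{\rm dm}(LF,X)\cong\varprojlim_F\operatorname{Isom}(F,UX)\cong\operatorname{Isom}(V,UX),$$
natural in $X\in\mathbf C_{\rm dm}$. This is (a), with $\eta$ the image of $1_{LV}$.

(b) Suppose that $z\ne0$ is orthogonal to $\eta(V)$. The reflection $r=1-2z(z^\dagger z)^{-1}z^\dagger$ is a unitary on $LV$ that fixes every $\eta(v)$. Uniqueness in (a) gives $r=1$. But $rz=-z\ne z$. ∎

## 4. The scalars

**Lemma 4.** *Every nonempty chain $\Gamma\subseteq S$ that is bounded above has a supremum in $S$.*

*Proof.* After discarding the elements below some fixed element of $\Gamma$ and translating, we may assume that $t>0$ for all $t\in\Gamma$. Let $V_\Gamma$ have basis $(e_t)_{t\in\Gamma}$ and form
$$\langle e_s,e_t\rangle=\min(s,t),$$
the covariance of Brownian motion. For $t_1<\dots<t_n$, the vectors
$$e_{t_1},\quad e_{t_2}-e_{t_1},\quad\dots,\quad e_{t_n}-e_{t_{n-1}}$$
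are orthogonal, with squared lengths $t_1,\ t_2-t_1,\ \dots,\ t_n-t_{n-1}$, all $>0$. So $V_\Gamma$ is an inner product space. We write $e_t$ also for $\eta(e_t)$.

Let $b$ be any upper bound of $\Gamma$. Then $\Gamma\cup\{b\}$ is again a chain, and Lemma 3(a) gives a dagger mono $m\colon LV_\Gamma\to LV_{\Gamma\cup\{b\}}$ with $me_t=e_t$ for $t\in\Gamma$. The vector $z=m^\dagger e_b\in ULV_\Gamma$ satisfies
$$\langle e_t,z\rangle=\langle e_t,e_b\rangle=t\qquad(t\in\Gamma).$$
By Lemma 3(b) these equations determine $z$, so $z$ does not depend on $b$. Finally,
$$|z|^2-t=|z-e_t|^2\ge0,\qquad b-|z|^2=|e_b-mz|^2\ge0.$$
Thus $|z|^2$ is the least upper bound of $\Gamma$. ∎

By negation, nonempty chains that are bounded below have infima. The order is also *Archimedean*: if $p>0$, then $p,2p,3p,\dots$ has no upper bound. Otherwise this sequence would have a supremum $s$, and $s-p$ would be a smaller upper bound.

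**Lemma 5.** *The order on $S$ is total.*

*Proof.* If $0<a\le b$, then $b^{-1}\le a^{-1}$, because $d=a^{-1}-b^{-1}$ satisfies
$$d=dad+b^{-1}(b-a)b^{-1}\ge0.$$
Consequently, if a sequence $0<s_1\le s_2\le\cdots$ has no upper bound, then $\inf_n s_n^{-1}=0$. Indeed, the infimum $c\ge0$ exists, and $c\ne0$ would give $s_n\le c^{-1}$ for all $n$.

We claim that every $p>0$ is comparable with $1$. Consider the increasing sequences
$$s_n=1+p+\dots+p^{n-1},\qquad t_n=p^{-1}+\dots+p^{-n}=p^{-n}s_n.$$
They satisfy
$$s_n^{-1}-t_n^{-1}=(1-p^n)s_n^{-1}=1-p.$$
Since $p^k+p^{-k}-2=(p^k-1)p^{-k}(p^k-1)\ge0$, we have $s_{n+1}+t_n\ge2n$. So at least one of the two sequences has no upper bound. If it is $(s_n)$, then $1-p\le\inf_n s_n^{-1}=0$. If it is $(t_n)$, then $p-1\le\inf_n t_n^{-1}=0$. This proves the claim.

Now let $h\in S$ with $h\ne\pm1$. Then $p=\big((h+1)(h-1)^{-1}\big)^2>0$, and
$$4h=(h-1)(p-1)(h-1).$$
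By the claim, $h$ is comparable with $0$. So are $\pm1$. ∎

**Proposition 6.** *$\mathbb D$ is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$, in such a way that $\dagger$ is the standard conjugation and $S$ is $\mathbb R$ with its usual order.*

*Proof.* By Lemmas 4 and 5, $S$ is a Dedekind complete, totally ordered $\mathbb Q$-vector space. So
$$h\mapsto\sup\nolimits_{\mathbb R}\{q\in\mathbb Q:q\le h\}$$
is an isomorphism of ordered additive groups $S\to\mathbb R$ that fixes $\mathbb Q$. The Archimedean property makes it well defined and injective, and completeness makes it surjective. Identify $S$ with $\mathbb R$ in this way. Write $h\cdot h'$ for the usual product of real numbers, to distinguish it for the moment from the product in $\mathbb D$.

A monotone additive map $\mathbb R\to\mathbb R$ is multiplication by its value at $1$. Therefore $a^\dagger ha=h\cdot(a^\dagger a)$ for all $h\in S$ and $a\in\mathbb D$. Replacing $a$ by $a+b$ gives
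$$a^\dagger hb+b^\dagger ha=h\cdot(a^\dagger b+b^\dagger a).\tag{1}$$
The right side is unchanged when $(a,b)$ is replaced by $(b^\dagger a,1)$, while the left side becomes $a^\dagger bh+hb^\dagger a$. Subtracting the two equations gives
$$a^\dagger c+c^\dagger a=0,\qquad\text{where }c=hb-bh.$$
Taking $a=c$ shows that $c=0$, so $S$ is central. Now (1), with $a=1$ and $b\in S$, gives $hb=h\cdot b$. Thus $\mathbb D$ is a real algebra whose self-adjoint elements are exactly the real numbers.

We finish as in the usual proof of Frobenius' theorem. Write $\mathbb D=\mathbb R\oplus N$, where $N=\{a:a^\dagger=-a\}$. On $N$, the form
$$\tfrac12(a^\dagger b+b^\dagger a)=-\tfrac12(ab+ba)$$
is a real inner product. Unit vectors square to $-1$, and two vectors are orthogonal exactly when they anticommute. If $\dim N\le1$, then $\mathbb D$ is $\mathbb R$ or $\mathbb C$.

Otherwise choose orthonormal $i,j\in N$. Then $k=ij$ is a unit vector of $N$ orthogonal to both, so $1,i,j,k$ span a copy of $\mathbb H$. An element of $N$ orthogonal to $i$ and $j$ commutes with $k$. If it is also orthogonal to $k$, then it anticommutes with $k$, and so is zero. Hence $\mathbb D=\mathbb H$.

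In each case $\dagger$ fixes $\mathbb R$ and negates $N$, so it is the standard conjugation. ∎

## 5. The equivalence

By Proposition 6, "inner product space" now has its usual meaning. We complete the proof of the Theorem in five steps.

**Step 1: every isometry $T\colon UX\to UY$ is $Ut$ for some morphism $t$.** Apply Lemma 3(a), with $V=UX$, to the identity and to $T$. This gives dagger monos $e\colon LV\to X$ and $m\colon LV\to Y$ with $e\,\eta(x)=x$ and $m\,\eta(x)=Tx$. The first equation gives $\eta(x)=e^\dagger x$. Hence $T=U(me^\dagger)$.

**Step 2: $UX$ is complete.** Let $W\supseteq UX$ be the metric completion. By Step 1, the restriction of $\eta\colon W\to ULW$ to $UX$ is $Ut$ for some $t\colon X\to LW$. For $w\in W$ and $x\in UX$,
$$\langle x,t^\dagger\eta(w)\rangle=\langle tx,\eta(w)\rangle=\langle\eta(x),\eta(w)\rangle=\langle x,w\rangle.$$
Since $UX$ is dense in $W$, it follows that $w=t^\dagger\eta(w)\in UX$.

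**Step 3: $U$ is a faithful dagger functor to $\mathbf{Hilb}_{\mathbb D}$.** Each $Uf$ has the everywhere defined adjoint $U(f^\dagger)$. Its graph is therefore closed, so it is bounded. Faithfulness is part of (G).

**Step 4: $U$ is full.** Let $T\colon UX\to UY$ be bounded and linear. Since $U$ is additive, we may divide $T$ by a positive integer and assume $\|T\|<1$. Let $V$ be the vector space $UX$ with the new inner product
$$\langle x,x'\rangle-\langle Tx,Tx'\rangle,$$
and let $\eta\colon V\to ULV$ be as in Lemma 3. Then
$$UX\longrightarrow U(Y\oplus LV),\qquad x\longmapsto\binom{Tx}{\eta(x)}$$
is an isometry for the original inner product on $UX$. By Step 1 it equals $Ut$ for some $t$, and so $T=U(\iota_1^\dagger t)$.

**Step 5: every Hilbert space $W$ is unitarily isomorphic to $ULW$.** The image of the isometry $\eta\colon W\to ULW$ is complete, hence closed. By Lemma 3(b) its orthogonal complement is zero. So $\eta$ is surjective, and therefore unitary.

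This proves the Theorem. ∎

## References

1. A. Böttcher and A. Pietsch, *Orthogonal and skew-symmetric operators in real Hilbert space*, Integral Equations Operator Theory 74 (2012), 497–511.
2. R. DeMarr, *Partially ordered fields*, Amer. Math. Monthly 74 (1967), 418–420.
3. M. Di Meglio, *Pre-Hilbert ∗-categories: the Hilbert-space analogue of abelian categories*, arXiv:2312.02883.
4. M. Di Meglio and C. Heunen, *Dagger categories and the complex numbers: axioms for the category of finite-dimensional Hilbert spaces and linear contractions*, arXiv:2401.06584.
5. M. Di Meglio and C. Heunen, *Hilbert ∗-categories: where limits in analysis and category theory meet*, arXiv:2505.17432.
6. P. R. Halmos, *Normal dilations and extensions of operators*, Summa Brasil. Math. 2 (1950), 125–134.
7. C. Heunen and A. Kornell, *Axioms for the category of Hilbert spaces*, Proc. Natl. Acad. Sci. USA 119 (2022); arXiv:2109.07418.
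8. C. Heunen and J. Vicary, *Categories for Quantum Theory*, Oxford University Press, 2019.
9. S. Lack and S. Tobin, *A characterisation for the category of Hilbert spaces*, Appl. Categ. Structures (2025); arXiv:2412.03776.
10. J. Paseka and T. Vetterlein, *Axiomatising the dagger category of complex Hilbert spaces*, arXiv:2511.15410.
11. M. P. Solèr, *Characterization of Hilbert spaces by orthomodular spaces*, Comm. Algebra 23 (1995), 219–243.
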